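\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sh}{\mathbf{H}}
\newcommand{\Wbar}{\overline{W}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\Conn}{Conn}
\DeclareMathOperator{\Flat}{Flat}
\DeclareMathOperator{\CE}{CE}
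\DeclareMathOperator{\ve}{ve}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\cw}{cw}
\DeclareMathOperator{\rk}{rk}

\title[The global Courant sigma model]{Universal models of higher Lie groupoids and the global Courant sigma model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Motivated by the problem of defining the Courant sigma model on nontrivial bundles, we show that every Lie $n$-groupoid is Morita equivalent to a finite-dimensional one into which all generalized morphisms from sources of bounded dimension are strict, together with all their higher morphisms. We use these universal models to construct the global Courant sigma model of an arbitrary 2-shifted symplectic Lie 2-groupoid $X$.

First, we show that a global $\R/\Z$-valued action exists if and only if the symplectic form has integral periods, and that the possible actions form a torsor over $H^3(X;\R/\Z)$. Every principal $X$-bundle carries fields, and on trivial bundles we recover the AKSZ action.

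Second, we show that the critical points of the action are exactly the flat connections, and we classify them by their holonomy. On connections, the action is part of a Morita invariant classical topological field theory. When $X$ is a Lie group, this is Chern--Simons theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Chern--Simons theory exists at two levels. A quadratic Lie algebra determines an action on Lie algebra valued 1-forms on a 3-manifold $\Sigma$. A Lie group $G$ with an integral level determines an $\R/\Z$-valued action on connections on arbitrary principal bundles \cite{DW90,Fre95}. Only the second theory has topological sectors, a quantization condition, and $\Hom(\pi_1\Sigma,G)/G$ as its space of solutions. Replacing the Lie algebra by a Courant algebroid $E\to M$ gives the Courant sigma model \cite{Ike03,Roy07}, the three-dimensional case of the AKSZ construction \cite{AKSZ97}, which is a theory of the first kind. The role of the Lie group should be played by a 2-shifted symplectic Lie 2-groupoid $X$ integrating $E$, such as the codiagonal of a symplectic double groupoid \cite{MT11,CZ23,Alv24}.

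\'Alvarez, Krishna and Ronchi \cite{AKR26} single out a global definition of the Courant sigma model as the goal behind their work on morphisms of double Lie groupoids. They compare different targets and different models of principal 2-bundles, and leave the construction of the theory open. The difficulty is that local fields cannot simply be glued. A Lie groupoid has no natural action on its Lie algebroid, and accordingly the gauge transformations of the sigma model compose correctly only modulo the equations of motion. In this paper we construct the global theory for every $X$. The only hypothesis is an integrality condition, which we prove to be necessary.

Our method is to change the presentation of the target until there is nothing left to glue. We show in Theorem~\ref{thm:model} that for every Lie $n$-groupoid $X$ and every $d$ there is a Morita equivalent, finite-dimensional Lie $n$-groupoid $Y$ such that
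\[
\Maps(Z,Y)\longrightarrow \Map(|Z|,|X|)
\]
is a weak equivalence for all simplicial manifolds $Z$ with $\dim Z_k\le d$ for $k<n$. The left side consists of simplicial maps, and the right side of maps of the associated stacks. Thus every nonabelian gerbe on a manifold of dimension at most $d$ is given by one smooth map to $Y_0$, every isomorphism by one smooth map to $Y_1$, and so on. The same holds for bundles with connection. No properness, regularity or connectivity of $X$ is needed.

For a 2-shifted symplectic Lie 2-groupoid $(X,\omega)$, the fields of the global theory are a map $\varphi\colon\Sigma\to Y_0$, forms $A,B$ with values in the Lie 2-algebroid of $Y$, and a Lagrange multiplier $p$. The action is
\[
S=h(\varphi_*[\Sigma])+\int_\Sigma \cs_{(\varphi,A,B)}(\omega)+\int_\Sigma\langle p\wedge(d\varphi-\rho A)\rangle\ \in\ \R/\Z,
\]
where $h$ is a prequantization of $\omega$ and $\cs$ is a Chern--Simons form. Our main result, Theorem~\ref{thm:main}, says the following.
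\begin{itemize}
\item A global action exists if and only if $\omega$ has integral periods. The possible actions form a torsor over $H^3(X;\R/\Z)$.
\item Every principal $X$-bundle on $\Sigma$ carries fields.
\item The critical points are exactly the flat connections. Their gauge classes are the homotopy classes of maps from $\Sigma$ to the Kan complex underlying $X$.
\item On connections, $S$ is gauge invariant. It extends to a classical topological field theory in the sense of Freed, which depends only on the Morita class of the prequantized target.
\item If $X$ integrates $E$, then on trivial bundles $S$ is the AKSZ action of $E$, up to a theta term.
\end{itemize}

Several ingredients come from earlier work. Kotov and Strobl \cite{KS15} recognized the AKSZ action as a Chern--Simons form. Fiorenza, Rogers and Schreiber \cite{FRS13} refined this to a morphism of stacks for the universal, infinite-dimensional integration, and discussed nontrivial bundles as an outlook. Wess--Zumino terms for the Courant sigma model are due to Hansen and Strobl \cite{HS10}, and are explained by the classification in \cite{PS20}. Non-flat connections on groupoid bundles have been defined in the presence of an adjustment or a Cartan connection \cite{FJKS24,AMS26}, and Suszek \cite{Sus26} has proposed a two-dimensional Poisson sigma model on nontrivial bundles. Our connections are infinitesimal parallel transports, as in \cite{BM05} and, in great generality, \cite{BMNS26}. In derived algebraic geometry, the stack of solutions and its prequantization are studied in \cite{PTVV13,CHS21,Saf23}. None of these works gives a variational principle for the principal bundles of a given Lie 2-groupoid.

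For compact Lie groups, Theorem~\ref{thm:model} reduces to the classical use of Stiefel bundles and is close to the theorem of Narasimhan and Ramanan \cite{NR61}. For general sheaves, concordance classes are classified by a space which need not be finite-dimensional \cite{BBP24}. Our proof uses a smooth version of Milnor's join \cite{Mil56}, and produces degeneracies by a Kan extension, in the spirit of \cite{Pri13}.

{\bf Interpretation and outlook.} The space of all fields depends on the choice of $Y$, just as the space of maps to a Grassmannian depends on the Grassmannian. The connections, the solutions and the action on them do not. Away from the connections, the action has infinitesimal gauge symmetries (Remark~\ref{rem:offshell}), but, as in the local model, we do not claim that they form a groupoid. We treat only the classical theory. Sections~\ref{sec:atlas}--\ref{sec:flat} hold for all $n$, and we expect them to serve the same purpose for AKSZ theories in other dimensions.

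\paragraph{\bf Structure of the paper.}
In \S\ref{sec:background}, we recall stacks, differentiation and shifted symplectic forms. In \S\ref{sec:atlas}, we construct universal atlases, and in \S\ref{sec:model} we assemble them into universal models. In \S\ref{sec:flat}, we identify flat connections with local systems. These results are applied in \S\ref{sec:sigma}, where we construct the sigma model and discuss examples, including the integrations of Manin triples from \cite{AKR26}.

\section{Higher Lie groupoids, stacks and connections}\label{sec:background}

Manifolds are Hausdorff and second countable. Their components may have different dimensions, as long as these are bounded.

\subsection{Lie \texorpdfstring{$n$}{n}-groupoids and their stacks}

A \textbf{Lie $n$-groupoid} is a simplicial manifold $X$ whose horn maps $X_k\to\Hom(\Lambda^k_j,X)$ are surjective submersions for $k\ge1$ and diffeomorphisms for $k>n$. We write $\Maps(Z,X)$ for the simplicial set with $k$-simplices $\Hom(Z\times\Delta^k,X)$. For hypercovers, weak equivalences and Morita equivalences we follow \cite{Zhu09,RZ20}.

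To treat bundles and connections together, we allow nilpotent functions. A \textbf{thick manifold} is a manifold with a sheaf of algebras locally of the form $C^\infty\otimes W$, where $W$ is a Weil algebra. Its dimension is that of the underlying manifold. The structure sheaf is soft, so cutoff functions are available. A \textbf{submersion} of thick manifolds is a map which is locally a projection $T\times\R^j\to T$, with $j$ bounded. We denote by $\Sh$ the $\infty$-topos of hypercomplete sheaves of spaces on thick manifolds, for the topology of open covers \cite{Lur09}. Manifolds form a full subcategory of $\Sh$.

\begin{definition}
A map $\mathcal N\to\X$ in $\Sh$ is \textbf{$0$-smooth} if, for each thick manifold $T\to\X$, the map $T\times_\X\mathcal N\to T$ is a submersion of thick manifolds. It is \textbf{$k$-smooth} if, for each such $T$, there is a $(k-1)$-smooth effective epimorphism $T'\to T\times_\X\mathcal N$ such that $T'\to T$ is a submersion of thick manifolds. It is \textbf{smooth} if it is $k$-smooth for some $k$.

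We call $\X$ a \textbf{differentiable $n$-stack} if $\X\to\ast$ is $n$-smooth. An \textbf{atlas} of $\X$ is an $(n-1)$-smooth effective epimorphism from a manifold; for $n=0$ it is an isomorphism.
\end{definition}

We use the following standard properties.
\begin{enumerate}[label=(S\arabic*)]
\item The $k$-smooth maps are $k$-truncated, and stable under base change and composition.
\item If $\mathcal N\to\X$ is smooth, a lift of $T\to\X$ at one point of $T$ extends to a neighbourhood, because submersions have local sections through every point. Hence smooth maps lift tangent vectors, and a smooth map between manifolds is a submersion.
\item The realization $|X|\in\Sh$ of a Lie $n$-groupoid is a differentiable $n$-stack, and for $n\ge1$ the maps $X_0\to|X|$ and $X_1\to X_0\times_{|X|}X_0$ are atlases; see \cite[\S4]{Pri13}. This follows by induction, since the last fibre product is presented by the Lie $(n-1)$-groupoid $X_0\times_X\operatorname{Dec}X$, whose objects are $X_1$.
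\end{enumerate}
A simplicial map is a weak equivalence when it induces an equivalence of realizations. The space $|X|(\ast)$ is the Kan complex $X^\delta$ obtained from $X$ by forgetting the smooth structures.

A \textbf{generalized morphism} from $Z$ to $X$ is a map $|Z|\to|X|$. Every anafunctor defines one. A \textbf{principal $X$-bundle} on a manifold $\Sigma$ is a map $\Sigma\to|X|$. Two bundles are \textbf{concordant} if they are the restrictions to $\Sigma\times\{0\}$ and $\Sigma\times\{1\}$ of a bundle on $\Sigma\times\R$.

\subsection{Differentiation and connections}

For a simplicial manifold $Z$, let $(\Omega(Z),D)$ be the total complex of normalized differential forms on $Z_\bullet$. Let $\mathrm F^2\Omega(Z)$ be the subcomplex of form degree at least two. We write $\eta_0$ for the component of $\eta\in\Omega(Z)$ on $Z_0$. We use the following results of Cabrera and del Hoyo \cite{CdH26}.
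\begin{enumerate}[label=(D\arabic*)]
\item There is a functor $Z\mapsto\A_Z$ to NQ-manifolds. The base of $\A_Z$ is $Z_0$, and its coordinates of degree $k\ge1$ are dual to $A_k=\bigcap_{i>0}\ker Td_i|_{Z_0}\subset TZ_k|_{Z_0}$. We write $(\CE(Z),Q)$ for its algebra of functions.
\item The left adjoint of the denormalization functor, from dg algebras to cosimplicial algebras, sends $C^\infty(Z_\bullet)$ to $\CE(Z)$.
\item There is a natural chain map $\ve\colon\Omega(Z)\to(\Omega(\A_Z),D=d+\mathcal L_Q)$ to the Weil algebra, which preserves form degree and is the identity on the forms on $Z_0$.
\end{enumerate}

A \textbf{potential} on $\Sigma$ with values in $Z$ is a map of graded algebras $a\colon\CE(Z)\to\Omega(\Sigma)$. It covers a smooth map $\varphi\colon\Sigma\to Z_0$. After choosing a splitting of $\A_Z$, the potentials over $\varphi$ are the sections of a vector bundle on $\Sigma$. A potential extends uniquely to a map of dg algebras $a^*\colon\Omega(\A_Z)\to\Omega(\Sigma)$. For coordinates $z^\alpha$, its \textbf{curvatures} are
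\[
F^\alpha=a^*(dz^\alpha)=d(a^*z^\alpha)-a^*(Qz^\alpha),
\]
and $a$ is \textbf{flat} if they all vanish.

For $r\in\{1,\infty\}$, the denormalization of $\Omega^{\le r}=\Omega/\Omega^{>r}$ is, in level $k$, the sheaf of algebras $\bigoplus_{j\le r}\Omega^j\otimes\Lambda^j\R^k$ on $\Sigma$. It defines a simplicial thick manifold $\Sigma^{(r)}$, all of whose levels have underlying manifold $\Sigma$. The points of $\Sigma^{(\infty)}$ are the infinitesimal simplices of \cite{BM05}. By (D2),
\begin{equation}\label{eq:adjunction}
\Hom(\Sigma^{(r)},Z)=\Hom_{\mathrm{dga}}\bigl(\CE(Z),\Omega^{\le r}(\Sigma)\bigr).
\end{equation}
For $r=\infty$ these are the flat potentials. For $r=1$ they are the pairs $(\varphi,A)$ with $A\in\Omega^1(\Sigma,\varphi^*A_1)$ and $d\varphi=\rho A$, where $\rho\colon A_1\to TZ_0$ is the anchor.

\begin{definition}
The spaces of principal bundles with \textbf{connection} and with \textbf{flat connection}, for a differentiable stack $\X$, are
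\[
\Conn_\X(\Sigma)=\Map(|\Sigma^{(1)}|,\X),\qquad \Flat_\X(\Sigma)=\Map(|\Sigma^{(\infty)}|,\X).
\]
\end{definition}

Both are sheaves in $\Sigma$. For $\X=BG$, the first is Grothendieck's description of the groupoid of principal $G$-bundles with connection. For an abelian gerbe, a connection in this sense is a connective structure. In general, a bundle need not admit any connection, since the equation $d\varphi=\rho A$ forces $\varphi$ to be tangent to the orbits.

\subsection{Shifted symplectic forms and prequantizations}\label{sec:forms}

Let $Z$ be a Lie 2-groupoid. Choose coordinates $x^i,\xi^a,y^\mu$ of degrees $0,1,2$ on $\A_Z$, so that
\[
Qx^i=\rho^i_a\xi^a,\qquad Q\xi^a=\ell^a_\mu y^\mu+(\text{terms quadratic in }\xi).
\]
A potential has components $a=(\varphi,A,B)$ and curvatures $F_1,F_2,F_3$, where $F_j$ is a $j$-form and $F_1=d\varphi-\rho A$. The potentials with given $(\varphi,A)$ form an affine space over $\Omega^2(\Sigma,\varphi^*A_2)$, and $F_2(a+b)=F_2(a)-\ell b$. The Bianchi identity $dF^\alpha=-a^*(d\,Qz^\alpha)$ gives
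\begin{equation}\label{eq:bianchi}
F_1=0\ \Longrightarrow\ \rho F_2=0,\qquad\quad F_1=F_2=0\ \Longrightarrow\ \ell F_3=0.
\end{equation}

Let $\omega\in\mathrm F^2\Omega^4(Z)$ be closed. Since $dx,d\xi,dy$ have total degrees $1,2,3$, we can write
\begin{equation}\label{eq:normal}
\ve(\omega)=\theta_{i\mu}\,dy^\mu dx^i+\tfrac12g_{ab}\,d\xi^ad\xi^b+R,
\end{equation}
where each monomial of $R$ contains some $dx^i$ and no $dy^\mu$. The coefficients define bundle maps $\theta\colon A_2\to T^*Z_0$ and $g\colon A_1\to A_1^*$. The coefficient of $dy\,d\xi$ in $D\ve(\omega)=0$ gives $\rho^*\theta=g\ell$. So $(\theta,g,\theta^*)$ is a chain map from the tangent complex to its shifted dual. Up to signs, it is the infinitesimal pairing of \cite{CZ23}. The form $\omega$ is \textbf{2-shifted symplectic} if this map is a quasi-isomorphism, that is, if its cone
\begin{equation}\label{eq:cone}
0\to A_2\xrightarrow{(\ell,\theta)}A_1\oplus T^*Z_0\xrightarrow{\ \kappa\ }TZ_0\oplus A_1^*\to A_2^*\to0
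\end{equation}
is exact, where $\kappa(e,p)=(\rho e,\,ge-\rho^*p)$. Hypercovers induce quasi-isomorphisms of tangent complexes, and cohomologous forms induce homotopic pairings. Hence this condition is Morita invariant \cite{CZ23}.

We say that $(Z,\omega)$ \textbf{integrates} a Courant algebroid $E$ if $(\A_Z,\ve(\omega))$ is the symplectic NQ-manifold of $E$ from \cite{Roy02}.

Let $C(Z;\R/\Z)$ be the total complex of normalized smooth singular cochains on $Z_\bullet$. It computes the cohomology of the geometric realization of $Z$, whose homology we denote by $H_*(Z)$. Set
\[
\D^j(Z)=\mathrm F^2\Omega^{j+1}(Z)\oplus C^j(Z;\R/\Z),\qquad D(\eta,k)=\Bigl(-D\eta,\ Dk-\int\eta\Bigr).
\]
The complexes $\mathrm F^2\Omega(Z)$ and $C(Z;\R/\Z)$ compute the cohomology of the stack of $Z$ with coefficients in $\Omega^{\ge2}$ and in the constant sheaf $\R/\Z$. So weak equivalences induce quasi-isomorphisms on them, and on $\D$.

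\begin{definition}
A \textbf{prequantization} of $\omega$ is a cocycle $c=(\omega,h)\in\D^3(Z)$.
\end{definition}

Since $H^4(Z;\R/\Z)=\Hom(H_4(Z),\R/\Z)$, a prequantization exists if and only if $\omega$ has \textbf{integral periods}, meaning that it takes integer values on $H_4(Z)$.

\section{Universal atlases}\label{sec:atlas}

Fix a map $\mathcal N\to\X$ and a thick manifold $T\to\X$. A \textbf{lift near} a closed set $C\subset T$ is a section of $T\times_\X\mathcal N\to T$ over an open neighbourhood of $C$. Two lifts \textbf{agree near} $C$ if they are isomorphic over some neighbourhood of $C$. A lift near $C$ \textbf{extends to} a closed set $C'\supset C$ if it agrees near $C$ with a lift near $C'$. We will only glue along two open sets at a time, and this requires nothing more than an isomorphism on their intersection.

\begin{definition}
A smooth map $\mathcal N\to\X$ is \textbf{$d$-universal} if for every thick manifold $T\to\X$, every topologically embedded simplex $\sigma\subset T$ of dimension at most $d$, and every closed $C\subset\sigma$, each lift near $C$ extends to $\sigma$.
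\end{definition}

These maps are stable under base change and composition, and for $d\ge0$ they are effective epimorphisms. The projection of a vector bundle is $d$-universal for all $d$.

\begin{lemma}\label{lem:cells}
Let $C,K\subset T$ be closed, where $K$ is a locally finite simplicial complex of finite dimension. Suppose that for every simplex $\tau$ of $K$, each lift near $\partial\tau\cup(C\cap\tau)$ extends to $\tau$. Then each lift near $C$ extends to $C\cup K$.

In particular, if $\mathcal N\to\X$ is $d$-universal and $\dim T\le d$, then each lift near $C$ extends to $T$.
\end{lemma}

\begin{proof}
We proceed by skeleta. Let $f$ be a lift over an open set $O$ containing $C'=C\cup K^{(j-1)}$. For each $j$-simplex $\tau$, choose a lift $f_\tau$ near $\tau$ which is isomorphic to $f$ on an open set $O_\tau\subset O$ containing $C'\cap\tau$. The compact sets $\tau\setminus O_\tau$ form a locally finite disjoint family. Choose an open neighbourhood $V_\tau$ of each, inside the domain of $f_\tau$. We may assume that the closures $\overline V_\tau$ form a locally finite disjoint family, and that $\overline V_\tau$ misses $C'$ and all the other $j$-simplices. The open set
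\[
U=O\setminus\bigcup_\tau\bigl(\overline V_\tau\setminus O_\tau\bigr)
\]
contains $C'$ and each $\tau\cap O_\tau$, and $U\cap V_\tau\subset O_\tau$. So $f|_U$ and $\coprod_\tau f_\tau|_{V_\tau}$ glue to a lift near $C\cup K^{(j)}$. For the last statement, triangulate $T$.
\end{proof}

\begin{theorem}\label{thm:atlas}
Every differentiable $n$-stack has a $d$-universal atlas, for every $d\geq0$.
\end{theorem}

\begin{proof}
We argue by induction on $n$, the case $n=0$ being trivial. For a fixed differentiable $n$-stack $\X$ with $n\ge1$, we construct an $(n-1)$-smooth $d$-universal map from a manifold by induction on $d$. We start with the empty manifold for $d=-1$.

\emph{Construction.} Let $N_1\to\X$ be $(n-1)$-smooth and $(d-1)$-universal, and let $N_2\to\X$ be any atlas. Passing to tubular neighbourhoods, we may assume that $N_1$ and $N_2$ are open in the same $\R^r$. By (S1), $N_1\times_\X N_2$ is a differentiable $(n-1)$-stack. So it has a $d$-universal atlas $P$, which we may assume to be open in some $\R^l$. The projections $p_i\colon P\to N_i$ are submersions by (S2). Therefore the map
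\[
P\times\R^r\to N_i\times\R^l,\qquad (u,w)\mapsto\bigl(p_i(u),\ u+(T_up_i)^{\top}w\bigr)
\]
is a local diffeomorphism along $P\times\{0\}$, and it embeds $P\times\{0\}$. After shrinking the fibres $\R^r$, we obtain open embeddings $e_i\colon P\times\R^r\to N_i\times\R^l$ over $N_i$. Consider the open subsets
\begin{align*}
W_1&=\bigl(N_1\times\R^l\times(-\infty,0)\bigr)\cup\bigl(\operatorname{im}e_1\times\R\bigr)\ \subset\ N_1\times\R^l\times\R,\\
W_2&=\bigl(N_2\times\R^l\times(1,\infty)\bigr)\cup\bigl(\operatorname{im}e_2\times\R\bigr)\ \subset\ N_2\times\R^l\times\R,
\end{align*}
and let $N$ be their union along $W_{12}=P\times\R^r\times\R$. The last coordinate defines a function $t\colon N\to\R$, with $\{t\le1\}\subset W_1$ and $\{t\ge0\}\subset W_2$. Points with different values of $t$ are separated by $t$, and points with the same value lie in a common $W_i$. So $N$ is Hausdorff. The maps $W_i\to N_i\to\X$ are identified on $W_{12}$ through $P\to N_1\times_\X N_2$. They glue to a map $N\to\X$, which is $(n-1)$-smooth because it is so on $W_1$ and $W_2$.

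\emph{Reduction to one simplex.} Let $\sigma$, $C$ and a lift to $N$ near $C$ be given. Subdivide $\sigma$ so finely that $T\to\X$ lifts to $N_2$ near each simplex, and each simplex meeting $C$ lies in the domain of the given lift. Enlarge $C$ to the union of the latter simplices. By Lemma~\ref{lem:cells}, it suffices to solve the following problem. We have a simplex $\tau$ of dimension at most $d$, a lift $f$ to $N$ near $K=\partial\tau$, and a lift $q$ to $N_2$ near $\tau$, and we must extend $f$ to $\tau$.

A \emph{homotopy} near $K$ will mean a lift of $O\times\R\to O\to\X$, where $O$ is a neighbourhood of $K$. We claim that $f$ is homotopic near $K$ to the lift $(q,0,2)$ to $W_2$.

\emph{Moving $f$ into $W_1$.} Put $K_1=K\cap\{t\circ f\le1\}$ and $K_2=K\cap\{t\circ f\ge1\}$. Near $K_i$, the lift $f$ takes values in $W_i$, so it has a component $f_i$ which is a lift to $N_i$. Near $K_1\cap K_2$, it has the form $(u,w,t)\in W_{12}$, where $u$ is a lift of $(f_1,f_2)$ to $P$.

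As $\dim K\le d-1$, Lemma~\ref{lem:cells} extends $f_1$ to $K$. Now $(f_1,f_2)$ is defined near $K_2$, hence near a subcomplex of a subdivision of $K$ which contains $K_2$. Since $P$ is $d$-universal, the same lemma extends $u$ to $K_2$ as a lift of $(f_1,f_2)$. We extend $w$ by a cutoff function. Near $K_2$ we then have
\[
f=(f_2,v,t),\qquad e_2(u,w)=(f_2,v'),
\]
where $v,v'$ are $\R^l$-valued functions which coincide near $K_1\cap K_2$. Interpolate linearly from $v$ to $v'$ near $K_2$, and leave $f$ unchanged near $K_1$. On a small enough neighbourhood of $K$, this changes $f$ only where $t>1$, and there the coordinate in $\R^l$ is unconstrained. So it defines a homotopy, and the resulting lift takes values in $W_1$.

\emph{Moving $f$ to $q$.} We may now write $f=(f_1,v,t)$ near $K$. The linear homotopy from $t$ to the constant $-1$ stays in $W_1$. By Lemma~\ref{lem:cells}, the pair $(f_1,q)$ has a lift $u$ to $P$ near $K$. Linear homotopies in the coordinate $\R^l$, then in $t$, and then in $\R^l$ again, give
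\[
(f_1,v,-1)\ \sim\ (e_1(u,0),-1)\ \sim\ (e_2(u,0),2)\ \sim\ (q,0,2).
\]
This proves the claim.

\emph{Extension.} Let $H$ be the concatenated homotopy on $O\times\R$, parametrized so that it equals $f$ for times $s<0$ and $(q,0,2)$ for $s>1$. Choose a function $\beta$ near $\tau$ which is $-1$ near $K$, and $2$ outside a compact subset of $O$. The lifts $x\mapsto H(x,\beta(x))$ on $O$ and $(q,0,2)$ on $\{\beta>1\}$ glue to an extension of $f$ to $\tau$.
\end{proof}

\section{From generalized morphisms to simplicial maps}\label{sec:model}

\begin{theorem}\label{thm:model}
Let $\X$ be a differentiable $n$-stack, with $n\ge1$, and let $d\ge0$. There is a finite-dimensional Lie $n$-groupoid $Y$, with an equivalence $|Y|\simeq\X$, which has the following properties.
\begin{enumerate}[label=\textup{(U\arabic*)}]
\item Every map $Y_k\to\X$ is $d$-universal.
\item If $Z$ is a simplicial thick manifold with $\dim Z_k\le d$ for $k<n$, then $\Maps(Z,Y)$ is a Kan complex, and $\Maps(Z,Y)\to\Map(|Z|,\X)$ is a weak equivalence.
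\item Let $T$ be a manifold with $\dim T\le d$, and let $\zeta\in\Flat_\X(T)$. A flat potential representing $\zeta$ near a closed set $C$ coincides near $C$ with a flat potential representing $\zeta$ on $T$.
\item Every $Y^{\Delta^m}$ is a Lie $n$-groupoid, and $Y^{\Delta^1}\to Y\times Y$ is a Kan fibration.
\end{enumerate}
\end{theorem}

We call such a $Y$ a \textbf{$d$-universal model} of $\X$. We first construct it without degeneracies. If $V$ is a semisimplicial object of $\Sh_{/\X}$ and $L$ is a semisimplicial set, let $V(L)$ be the limit of $V$ over the simplices of $L$, computed in $\Sh_{/\X}$. Thus $V(\emptyset)=\X$. We write $\partial[k]$ and $\Lambda[k]$ for the boundary and the $0$-th horn of the semisimplicial $k$-simplex, and we set $M_k=V(\partial[k])$.

\begin{lemma}\label{lem:semi}
There is a semisimplicial manifold $V$ over $\X$ such that $V_k\to M_k$ is $d$-universal for all $k$, and an equivalence for $k\ge n$.
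\end{lemma}

\begin{proof}
We show inductively that $M_k$ is a differentiable $(n-k)$-stack for $k\le n$, and a manifold for $k>n$. We then let $V_k$ be a $d$-universal atlas of $M_k$ if $k<n$, and $V_k=M_k$ otherwise. We have $M_0=\X$. For $k\ge1$,
\[
M_k=V(\Lambda[k])\times_{M_{k-1}}V_{k-1}.
\]
The horn $\Lambda[k]$ is built from a vertex by attaching $j$-simplices along $\Lambda[j]$, with $j<k$. By induction, $V_j\to M_j\to V(\Lambda[j])$ is a smooth map between manifolds, hence a submersion. So $V(\Lambda[k])$ is a manifold. The map $M_k\to V(\Lambda[k])$ is a base change of $V_{k-1}\to M_{k-1}$, which is $(n-k)$-smooth for $k\le n$ and an equivalence for $k>n$.
\end{proof}

Let $U$ be the functor which forgets degeneracies. For a simplicial set $K$, put
\[
Y(K)=V(UK),\qquad Y_k=Y(\Delta^k).
\]
Thus $Y$ is the right Kan extension of $V$ to a simplicial object of $\Sh_{/\X}$. Since $U$ preserves colimits, $Y(K)$ is the limit of $Y$ over the simplices of $K$. Attaching a $j$-simplex to a semisimplicial set produces a base change of $V_j\to M_j$. Therefore, for finite simplicial sets $K\subset K'$,
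\begin{equation}\label{eq:restriction}
Y(K')\to Y(K)\ \text{ is $d$-universal,}
\end{equation}
and this map is an equivalence if all simplices of $K'\setminus K$ have dimension at least $n$.

\begin{lemma}\label{lem:manifold}
If $K$ is finite and contractible, then $Y(K)$ is a manifold.
\end{lemma}

\begin{proof}
Let $L$ be the $(n+1)$-skeleton of $UK$. It is finite and $n$-connected, and $Y(K)=V(L)$. The limit $V(L)$ in $\Sh_{/\X}$ is the base change, along $\X\to\X^{|L|}$, of the corresponding limit in $\Sh$. This map is an equivalence, as $\X$ is $n$-truncated. So $Y(K)$ is a finite limit of manifolds. It is thus a closed subsheaf of a manifold $B$, given locally as the zero locus of a smooth map $f$.

On the other hand, $Y(K)\to\X$ is smooth by \eqref{eq:restriction}, so $Y(K)$ has an atlas $O$. Let $\pi\colon O\to B$ be the resulting map. By (S2), $\operatorname{im}T_o\pi=\ker T_{\pi(o)}f$ for every $o\in O$. Hence $\rk T_o\pi+\rk T_{\pi(o)}f=\dim_{\pi(o)}B$. Both ranks are lower semicontinuous in $o$, so both are locally constant.

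It follows that $\pi$ maps a small neighbourhood of $o$ onto a submanifold $B'\subset B$ on which $f$ vanishes. Choose $\operatorname{codim}B'$ components of $f$ with independent differentials at $\pi(o)$. Near $\pi(o)$, their zero locus is a submanifold which contains $B'$ and has the same dimension, so it equals $B'$. Hence $Y(K)=B'$ near $\pi(o)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
By Lemma~\ref{lem:manifold}, $Y$ is a simplicial manifold. For finite contractible $K$, limits over $K$ in $\Sh_{/\X}$ and in $\Sh$ coincide, so the manifold $Y(K)$ is $\Hom(K,Y)$. By \eqref{eq:restriction} and (S2), an inclusion of finite contractible simplicial sets induces a surjective submersion. Apply this to
\[
\Lambda^k_j\times\Delta^m\subset\Delta^k\times\Delta^m\qquad\text{and}\qquad(\Lambda^k_j\times\Delta^1)\cup(\Delta^k\times\partial\Delta^1)\subset\Delta^k\times\Delta^1.
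\]
The first inclusion only adds simplices of dimension at least $k-1$, so it induces a diffeomorphism for $k>n$. This proves (U4), and for $m=0$ it shows that $Y$ is a Lie $n$-groupoid. By \eqref{eq:restriction}, the maps $Y_k\to Y(\partial\Delta^k)$ are effective epimorphisms. So $Y$ is a hypercover of $\X$, and $|Y|\simeq\X$. Property (U1) is \eqref{eq:restriction} for $K=\emptyset$.

To prove (U2), put $\mathcal M=\Map(|Z|,\X)$. A point of $\mathcal M^{|K|}$ makes $Z\times K$ into a simplicial object over $\X$. By adjunction, its lifts to $Y$ are the semisimplicial maps $U(Z\times K)\to V$ over $\X$. Let $K\subset K'$ be finite, and suppose that we are given a point of $\mathcal M^{|K'|}$ with a lift on $Z\times K$. We extend the lift level by level. In level $j$, we must lift a map
\[
Z_j\times(K'_j\setminus K_j)\longrightarrow M_j
\]
to $V_j$. This is possible by Lemma~\ref{lem:cells} for $j<n$, and there is nothing to do for $j\ge n$. Hence
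\[
\Hom(Z\times K',Y)\longrightarrow\Hom(Z\times K,Y)\times_{\mathcal M^{|K|}}\mathcal M^{|K'|}
\]
is surjective on components. For horn inclusions, this says that $\Maps(Z,Y)$ is Kan. For boundary inclusions, it says that $\Maps(Z,Y)\to\mathcal M$ is a weak equivalence.

For (U3), we construct a map $U(T^{(\infty)})\to V$ over $\X$ in the same way. In level $j<n$, the given potential provides a lift of $T^{(\infty)}_j\to M_j$ near $C$, and Lemma~\ref{lem:cells} extends it. The neighbourhood of $C$ is shrunk only $n$ times.
\end{proof}

\begin{corollary}\label{cor:replacement}
Let $X$ be a Lie $n$-groupoid with $n\ge1$, and let $d\ge\dim X_k$ for all $k<n$. There is a weak equivalence $\iota\colon X\to Y$ to a $d$-universal model of $|X|$, which is an embedding on objects. In particular, $X$ and $Y$ are Morita equivalent.
\end{corollary}

\begin{proof}
Apply (U2) to $Z=X$ and the identity of $|X|$. To obtain an embedding, embed $X_0$ in some $\R^r$ and multiply $Y$ by the pair groupoid of $\R^r$. This preserves (U1)--(U4). A weak equivalence factors as a span of hypercovers by \cite[Prop.~2.5]{RZ20}.
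\end{proof}

\begin{remark}\label{rem:strict}
Let $\dim\Sigma\le d$. By (U2), the simplicial set $C^\infty(\Sigma,Y_\bullet)$ is the $n$-groupoid of principal $X$-bundles on $\Sigma$. For instance, the principal 2-bundle and the groupoid bundle gerbe compared in \cite[\S5]{AKR26} become two smooth maps to $Y_0$, and their equivalence becomes a smooth map to $Y_1$. Likewise,
\[
\Maps(\Sigma^{(1)},Y)\simeq\Conn_\X(\Sigma),\qquad\Maps(\Sigma^{(\infty)},Y)\simeq\Flat_\X(\Sigma).
\]
\end{remark}

We also record how well $Y_0$ approximates the homotopy type of $Y$.

\begin{corollary}\label{cor:homology}
Let $Y$ be a $d$-universal model of $|X|$. If $\dim\Sigma<d$, then homotopy classes of maps $\Sigma\to Y_0$ are in bijection with concordance classes of principal $X$-bundles on $\Sigma$. If $d\ge5$, then $H_j(Y_0)\to H_j(Y)$ is an isomorphism for $j\le4$.
\end{corollary}

\begin{proof}
The first statement follows from (U1) and Lemma~\ref{lem:cells}, applied to $\Sigma$ and to $\Sigma\times\R$. For the second, let $s\colon Y_0\to Y_k$ be the total degeneracy and $v\colon Y_k\to Y_0$ a vertex, so that $vs=\mathrm{id}$. By Thom's theorem, a class in $H_j(Y_k)$ with $j\le4$ is represented by a map $f\colon B\to Y_k$ from a closed oriented $j$-manifold. The maps $f$ and $svf$ lift the same map $B\to|X|$. They are therefore homotopic, by (U1) and Lemma~\ref{lem:cells} on $B\times\R$. So the simplicial group $H_j(Y_\bullet)$ is constant for $j\le4$, and the spectral sequence of the realization gives the result.
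\end{proof}

\section{Flat connections as local systems}\label{sec:flat}

To classify the solutions of the sigma model, we need the following Riemann--Hilbert correspondence. Results of this kind are known in derived differential geometry, see \cite{Nui18}. We give a direct proof in our setting.

\begin{theorem}\label{thm:RH}
For every differentiable $n$-stack $\X$ and every manifold $\Sigma$, there is a natural equivalence between $\Flat_\X(\Sigma)$ and the space of maps from the homotopy type of $\Sigma$ to $\X(\ast)$. In particular, for a Lie $n$-groupoid $X$,
\[
\pi_0\Flat_{|X|}(\Sigma)\cong[\Sigma,X^\delta].
\]
\end{theorem}

We begin with two lemmas.

\begin{lemma}\label{lem:poincare}
A flat potential $a$ with values in a universal model $Y$ is locally joined to a constant one by an edge of $\Maps(U^{(\infty)},Y)$.
\end{lemma}

\begin{proof}
We use the following theorem of \v Severa and \v Sira\v n \cite[\S3]{SS20}. Let $B$ be a closed ball. In a chart of an NQ-manifold, a flat potential on $B\times[0,1]$ is determined by its restriction to $B\times\{0\}$ and by the contractions of its components with $\partial_t$. For a given flat initial value, these contractions can be prescribed freely, as long as their 0-form part is small enough.

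Fix $u\in\Sigma$, and put $x=\varphi(u)$. Let $P=\{x\}\times_YY^{\Delta^1}$ be the Lie $n$-groupoid of paths starting at $x$. By (U4), the endpoint map $\pi\colon P\to Y$ is a Kan fibration, so it is surjective on the bundles $A_k$ for $k\ge1$. Hence the coordinates of positive degree of $\A_Y$ near $x$ pull back to part of a coordinate system of $\A_P$ near the constant path.

In a chart around $u$, pull $a$ back along $(z,t)\mapsto u+\epsilon tz$. This gives a flat potential $a_\epsilon$ on $B\times[0,1]$, which is constant at $t=0$ and whose contractions with $\partial_t$ are of order $\epsilon$. For small $\epsilon$, there is a flat potential $a'$ with values in $P$ which starts at the constant path, has the same contractions as $a_\epsilon$ in the coordinates pulled back from $\A_Y$, and has zero contractions in the other coordinates. By uniqueness, $\pi\circ a'=a_\epsilon$. At $t=1$, we obtain a flat lift of $a$ to $P$ on a neighbourhood $U$ of $u$. By \eqref{eq:adjunction}, this is the required edge.
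\end{proof}

\begin{lemma}\label{lem:isotropy}
Let $X$ be a Lie $n$-groupoid with $n\ge1$, and let $x,y\in X_0$. Then $\{x\}\times_{|X|}\{y\}$ is a differentiable $(n-1)$-stack.
\end{lemma}

\begin{proof}
Let $\gamma\in X_1$ satisfy $d_1\gamma=x$. The 2-simplex $s_0\gamma$ has faces $d_0=d_1=\gamma$ and $d_2=s_0x$. Filling tangent horns at $s_0\gamma$, with the zero vector on the face $d_0$, shows that
\[
Td_1(\ker T_\gamma d_0)=Td_1(\ker T_{s_0x}d_0).
\]
The right side depends only on $x$. As $d_0$ and $d_1$ are submersions, it follows that the rank of $(d_1,d_0)$ is locally constant along $d_1^{-1}(x)$, and so is the rank of $d_0\colon d_1^{-1}(x)\to X_0$. The fibre of the latter map over $y$ is therefore a manifold, and it represents the fibre in $\Sh$. By (S3) and base change, it is an atlas of $\{x\}\times_{|X|}\{y\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RH}]
The maps $U^{(\infty)}\to\ast$ induce a map from the constant sheaf with value $\X(\ast)$ to $\Flat_\X$. The sections of the constant sheaf on $\Sigma$ are the maps from the homotopy type of $\Sigma$ to $\X(\ast)$. Both sheaves are $n$-truncated, so it suffices to prove that we have an equivalence on stalks.

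For $n=0$, a flat potential is a locally constant map, and the claim is clear. For $n\ge1$, present $\X$ by a universal model with $d\ge\dim\Sigma$. The map on stalks is surjective on components by Remark~\ref{rem:strict} and Lemma~\ref{lem:poincare}. The functor $\X\mapsto\Flat_\X$ and passage to stalks preserve fibre products. So on the space of paths from $x$ to $y$, our map is the corresponding map for $\{x\}\times_\X\{y\}$. This is an equivalence by Lemma~\ref{lem:isotropy} and induction on $n$.
\end{proof}

\section{The global Courant sigma model}\label{sec:sigma}

\subsection{The action and its critical points}

Let $Z$ be a Lie 2-groupoid and $a$ a potential on $\Sigma$. Define a potential $\tilde a$ on $[0,1]\times\Sigma$ by $\tilde a(f)=t^{\deg f}a(f)$. For $\eta\in\Omega(Z)$, the \textbf{Chern--Simons form} is
\[
\cs_a(\eta)=\int_0^1\iota_{\partial_t}\,\tilde a^*\ve(\eta)\,dt.
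\]
At $t=0$, the form $\tilde a^*\ve(\eta)$ restricts to $\varphi^*\eta_0$. Stokes' theorem therefore gives
\begin{equation}\label{eq:transgression}
d\cs_a(\eta)+\cs_a(D\eta)=a^*\ve(\eta)-\varphi^*\eta_0.
\end{equation}
Define $\Psi_a\colon\D^j(Z)\to C^j(\Sigma;\R/\Z)$ by $\Psi_a(\eta,k)=\varphi^*k_0+\int\cs_a(\eta)$, where $k_0$ is the component of $k$ on $Z_0$. This map is natural in $\Sigma$ and $Z$. Writing $d$ also for the singular coboundary, we obtain from \eqref{eq:transgression} that
\begin{equation}\label{eq:psi}
d\Psi_a(\eta,k)=\Psi_a\bigl(D(\eta,k)\bigr)+\int a^*\ve(\eta).
\end{equation}

Let $c=(\omega,h)$ be a prequantization, and let $\Sigma$ be a closed oriented 3-manifold. By \eqref{eq:psi}, $\Psi_a(c)$ is a cocycle, and we put $S(a)=\Psi_a(c)([\Sigma])$. For a potential $a$ on a compact oriented 4-manifold $W$, the same equation gives
\begin{equation}\label{eq:bordism}
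S(a|_{\partial W})=\int_Wa^*\ve(\omega)\mod\Z.
\end{equation}
A family $a_s$ of potentials is a potential on $\R\times\Sigma$, with curvatures $F^\alpha+ds\wedge\dot a^\alpha$. So \eqref{eq:bordism} and \eqref{eq:normal} give
\begin{equation}\label{eq:variation}
\frac{d}{ds}S(a_s)=\int_\Sigma\langle\theta\dot B\wedge F_1\rangle+g(\dot A,F_2)-\langle\theta F_3,\dot\varphi\rangle+R'.
\end{equation}
Here the integrand is written in a chart. The remainder $R'$ does not involve $\dot B$ or $F_3$, and each of its terms contains a factor $F_1$, or else both $F_2$ and $\dot\varphi$. In particular,
\begin{equation}\label{eq:shift}
S(a+b)=S(a)+\int_\Sigma\langle\theta b\wedge F_1\rangle\qquad\text{for }b\in\Omega^2(\Sigma,\varphi^*A_2).
\end{equation}

On a universal model, the pairing $\theta$ is in general degenerate, so varying $B$ does not impose $F_1=0$. We correct this with a multiplier.

\begin{definition}
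A \textbf{field} on $\Sigma$ is a pair $(a,p)$, consisting of a potential $a$ and a form $p\in\Omega^2(\Sigma,\varphi^*T^*Z_0)$, modulo the relation $(a,p)\sim(a+b,\,p-\theta b)$. Its \textbf{action} is
\[
S(a,p)=S(a)+\int_\Sigma\langle p\wedge F_1\rangle\in\R/\Z.
\]
\end{definition}

The action is well defined by \eqref{eq:shift}.

\begin{proposition}\label{prop:critical}
If $\omega$ is 2-shifted symplectic, then $a\mapsto[a,0]$ is a bijection from the flat potentials to the critical points of $S$.
\end{proposition}

\begin{proof}
Every term in the variation of $S(a,p)$ contains a curvature or $p$, so $[a,0]$ is critical when $a$ is flat. Suppose that two flat potentials $a$ and $a+b$ give the same field. Then $\theta b=0$, and comparing $F_2$ gives $\ell b=0$. So $b=0$ by \eqref{eq:cone}.

Conversely, let $(a,p)$ be critical. Varying $p$ gives $F_1=0$, and hence $\rho F_2=0$ by \eqref{eq:bianchi}. Varying $A$ gives $gF_2-\rho^*p=0$, by \eqref{eq:variation}. Thus $\kappa(F_2,p)=0$. Since \eqref{eq:cone} is an exact sequence of vector bundles, there is a smooth form $b$ with $(F_2,p)=(\ell b,\theta b)$. Passing to the representative $(a+b,p-\theta b)$, we may assume that $F_2=0$ and $p=0$. Varying $\varphi$ now gives $\theta F_3=0$, while $\ell F_3=0$ by \eqref{eq:bianchi}. By \eqref{eq:cone} again, $F_3=0$.
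\end{proof}

As usual for AKSZ theories \cite{BKS05}, two solutions are \textbf{gauge equivalent} if they are the restrictions to $\Sigma\times\{0\}$ and $\Sigma\times\{1\}$ of a flat potential on $\Sigma\times\R$.

\begin{remark}\label{rem:offshell}
In a chart, an infinitesimal gauge transformation is the derivative of a family $a_s$ which extends to a potential on $\R\times\Sigma$ whose curvatures have no $ds$ component. By \eqref{eq:bordism}, the variation of $S(a)$ is then the integral of a 3-form which is at least quadratic in the curvatures. For degree reasons, this form is divisible by $F_1$. By the Bianchi identity, the variation of $F_1$ is linear in $F_1$. So a suitable variation of $p$ turns the transformation into a symmetry of $S(a,p)$ on all fields.
\end{remark}

\subsection{The topological field theory}

A connection $(\varphi,A)$ with values in $Z$ can be completed to a potential with $F_1=0$. The choice of $B$ does not matter.

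\begin{lemma}\label{lem:independence}
Let $a$ be a potential with $F_1=0$. Let $\eta\in\mathrm F^2\Omega(Z)$ be of degree at most $3$, or closed of degree $4$. Then $\cs_a(\eta)$ and $a^*\ve(\eta)$ depend only on $(\varphi,A)$. If $\deg\eta\le3$, then $a^*\ve(\eta)=0$.
\end{lemma}

\begin{proof}
A monomial of total degree at most $3$ with two differentials contains some $dx^i$, which gives the last statement.

Consider the potential $\hat a=a+sb$ on $\R\times\Sigma$. In $\hat a^*$, and in its rescaling by $t$, only the image of $dy$ involves $ds$. In total degree at most $4$, a monomial with two differentials which contains $dy$ is a multiple of $dy\,dx$. Since $F_1=0$, we get $\iota_{\partial_s}\hat a^*\ve(\eta)=0$. In the rescaled potential, the image of $dx$ has no $dt$ component and the image of $dy$ has no $ds\,dt$ component. Hence $\iota_{\partial_s}\cs_{\hat a}$ vanishes on $\mathrm F^2\Omega(Z)$ in degrees at most $4$. This applies to $\eta$, and also to $D\eta$, which is zero if $\deg\eta=4$.

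Contracting \eqref{eq:transgression} for $\hat a$ with $\partial_s$ now gives $\mathcal L_{\partial_s}\cs_{\hat a}(\eta)=0$. So $\cs_a(\eta)$ is independent of $B$, and so is $\cs_a(D\eta)$. By \eqref{eq:transgression}, the same holds for $a^*\ve(\eta)$.
\end{proof}

Let $Y$ be a $d$-universal model of a differentiable 2-stack $\X$, with $d\ge3$, and let $c=(\omega,h)$ be a prequantization on $Y$. Put $\mathcal C(\Sigma)=\Maps(\Sigma^{(1)},Y)$. A $k$-simplex $x$ of $\mathcal C(\Sigma)$ is a connection with values in $Y^{\Delta^k}$. For $k=0$, we define the \textbf{Chern--Weil form} $\cw(x)=a^*\ve(\omega)=\frac12g(F_2,F_2)$, where $a$ is any completion of $x$.

\begin{proposition}\label{prop:cocycle}
There are cochains $\alpha(x)\in C^{3-k}(\Sigma;\R/\Z)$ for $x\in\mathcal C(\Sigma)_k$, natural in $\Sigma$, such that
\[
d\alpha(x)=\int\cw(x)\quad\text{if }k=0,\qquad\quad d\alpha(x)=\sum_i(-1)^i\alpha(d_ix)\quad\text{if }k\ge1.
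\]
For a vertex $x$ on a closed oriented 3-manifold, $\alpha(x)([\Sigma])$ is the action of any field completing $x$. On 3-manifolds and surfaces, the pair $(\mathcal C,\alpha)$ depends, up to natural equivalences and natural coboundaries, only on $\X$ and on the class of $c$.
\end{proposition}

\begin{proof}
The Eilenberg--Zilber shuffle map gives natural slant products $\D^j(Z\times K)\otimes C_k(K)\to\D^{j-k}(Z)$ for simplicial sets $K$. Pull $c$ back along the evaluation $Y^{\Delta^k}\times\Delta^k\to Y$, and take the slant product with the top simplex. With suitable signs, we obtain $c_k\in\D^{3-k}(Y^{\Delta^k})$ with
\[
c_0=c,\qquad Dc_k=\sum_i(-1)^id_i^*c_{k-1}\quad\text{for }k\ge1.
\]
Set $\alpha(x)=\Psi_a(c_k)$, for any completion $a$ of $x$. This is well defined by Lemma~\ref{lem:independence}, hence natural. For $k\ge1$, the form part of $c_k$ has degree at most $3$, so the last term of \eqref{eq:psi} vanishes. This proves the two identities. The statement about the action holds by definition, as $F_1=0$.

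The construction is linear in $c$ and natural in $Y$. Applied to an element $c'\in\D^2(Y)$, it gives natural cochains whose total coboundary is, up to sign, the cocycle attached to $Dc'$. Finally, let $Y$ and $Y'$ be two such models. By (U2), both admit simplicial maps over $\X$ to a third model $Y''$, which is universal for a larger $d$. These maps induce equivalences on $\mathcal C(\Sigma)$ by Remark~\ref{rem:strict}, and quasi-isomorphisms on $\D$.
\end{proof}

From $\alpha$ we obtain a field theory by the method of Freed and Quinn \cite{FQ93,Fre95}. A compact manifold with boundary is regarded as a germ in an open collar extension.

\begin{corollary}\label{cor:tft}
Each closed oriented surface $\Gamma$ determines a functor $L_\Gamma$ from the fundamental groupoid of $\Conn_\X(\Gamma)$ to $\R/\Z$-torsors. Each connection $x$ on a compact oriented 3-manifold $\Sigma$ determines an element $S_\Sigma(x)\in L_{\partial\Sigma}(x|_{\partial\Sigma})$, which is the action if $\Sigma$ is closed. These data are invariant under gauge transformations and orientation preserving diffeomorphisms. They are additive under disjoint union, dualized by reversal of orientation, and compatible with gluing.
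\end{corollary}

\begin{proof}
Let $L_\Gamma(x)$ be the set of functions $\lambda$, from the fundamental cycles of $\Gamma$ to $\R/\Z$, such that $\lambda(z+\partial w)=\lambda(z)+\alpha(x)(w)$ for every 3-chain $w$. This is a torsor, because $\alpha(x)$ is a cocycle and $H_3(\Gamma)=0$. An edge $e$ from $x$ to $x'$ acts by $\lambda\mapsto\lambda+\alpha(e)$. This takes $L_\Gamma(x)$ to $L_\Gamma(x')$ by the identity for $k=1$ in Proposition~\ref{prop:cocycle}. It is functorial by the identity for $k=2$.

Define $S_\Sigma(x)(\partial w)=\alpha(x)(w)$, where $w$ is a relative fundamental chain of $\Sigma$. Two such chains with the same boundary differ by a boundary, so this is well defined. For an edge $e$ from $x$ to $x'$, we have $\alpha(x')(w)-\alpha(x)(w)=\alpha(e)(\partial w)$, which is gauge invariance. The statements on diffeomorphisms, unions and orientations follow from the definitions and naturality.

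For gluing, let $\Sigma'$ be obtained by cutting $\Sigma$ along a closed surface $\Gamma$. Choose a relative fundamental chain of $\Sigma'$ whose boundary is $z$ on one copy of $\Gamma$ and $-z$ on the other. Its image is a relative fundamental chain of $\Sigma$. By naturality, the pairing $L_\Gamma\times L_{-\Gamma}\to\R/\Z$ therefore sends $S_{\Sigma'}(x|_{\Sigma'})$ to $S_\Sigma(x)$.
\end{proof}

\subsection{Existence and classification of global actions}

Let $(X,\omega)$ be a 2-shifted symplectic Lie 2-groupoid. Fix $d\ge\max\{5,\dim X_0,\dim X_1\}$ and a map $\iota\colon X\to Y$ as in Corollary~\ref{cor:replacement}. Choose a closed form $\omega_Y\in\mathrm F^2\Omega^4(Y)$ with $\iota^*\omega_Y$ cohomologous to $\omega$. It is 2-shifted symplectic by \S\ref{sec:forms}. From now on, fields take values in $Y$. The \textbf{underlying bundle} of a field is $\Sigma\to Y_0\to|X|$.

Following Dijkgraaf and Witten \cite{DW90}, we characterize actions by their behaviour on boundaries.

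\begin{definition}
A \textbf{global action} is an $\R/\Z$-valued function $S$ of fields on closed oriented 3-manifolds with the following properties. It is invariant under orientation preserving diffeomorphisms and additive under disjoint unions. It satisfies $S(a,p)=S(a,0)+\int\langle p\wedge F_1\rangle$, and $S(a,0)$ satisfies \eqref{eq:bordism} for $\omega_Y$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $(X,\omega)$ be a 2-shifted symplectic Lie 2-groupoid. A global action exists if and only if $\omega$ has integral periods. In that case, the global actions form a torsor over $H^3(X;\R/\Z)$, and each of them comes from a prequantization. Moreover, the following hold for every global action $S$ and every closed oriented 3-manifold $\Sigma$.
\begin{enumerate}
\item Every principal $X$-bundle on $\Sigma$ underlies a field. The path components of the space of fields are in bijection with the concordance classes of principal $X$-bundles.
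\item The critical points of $S$ are the flat potentials. Their gauge equivalence classes are in bijection with
\[
\pi_0\Flat_{|X|}(\Sigma)\cong[\Sigma,X^\delta].
\]
\item On the fields with $F_1=0$, the action descends to $\pi_0\Conn_{|X|}(\Sigma)$. There it is part of the topological field theory of Corollary~\ref{cor:tft}, which depends only on the Morita class of the prequantized target.
\item If $(X,\omega)$ integrates a Courant algebroid $E\to M$, then there is a class $\vartheta\in H^3(M;\R/\Z)$ with the following property. Every field $a$ of the AKSZ sigma model of $E$ lifts to a field $[\iota\circ a,p]$, whose action is
\[
S_{\mathrm{AKSZ}}(a)+\langle\varphi^*\vartheta,[\Sigma]\rangle\mod\Z.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
If the periods are integral, then $\omega_Y$ has a prequantization, and this defines a global action by \eqref{eq:bordism}. Conversely, suppose that a global action exists. By Corollary~\ref{cor:homology} and Thom's theorem, each class in $H_4(Y)$ is represented by a map $\varphi\colon W\to Y_0$ from a closed oriented 4-manifold. Applying \eqref{eq:bordism} to the potential $(\varphi,0,0)$ shows that the corresponding period is an integer.

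The difference of two global actions is additive, independent of $p$, and zero on boundaries. Potentials extend across any bordism of their underlying maps, since they are sections of a vector bundle. So the difference is a homomorphism from the oriented bordism group
\[
\Omega_3^{SO}(Y_0)\cong H_3(Y_0)\cong H_3(Y)\cong H_3(X)
\]
to $\R/\Z$. Every such homomorphism is obtained by adding a cocycle to $h$. This proves the classification. We now fix a prequantization $c$ on $Y$ which defines $S$.

(1) The fields over a given map $\varphi$ form a nonempty connected space, and they extend along homotopies of $\varphi$. So the statement follows from (U1), Lemma~\ref{lem:cells} and Corollary~\ref{cor:homology}.

(2) The first statement is Proposition~\ref{prop:critical}. By Remark~\ref{rem:strict}, the flat potentials surject onto $\pi_0\Flat_{|X|}(\Sigma)$, which is $[\Sigma,X^\delta]$ by Theorem~\ref{thm:RH}. By the naturality in that theorem, gauge equivalent potentials have the same class. Conversely, suppose that $a_0$ and $a_1$ have the same class, and let $\zeta$ be its pullback to $\Sigma\times\R$. The pullback of $a_0$ represents $\zeta$ near $\Sigma\times(-\infty,0]$, and that of $a_1$ represents $\zeta$ near $\Sigma\times[1,\infty)$. By (U3), they extend to a flat potential on $\Sigma\times\R$.

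(3) This follows from Remark~\ref{rem:strict}, Proposition~\ref{prop:cocycle} and Corollary~\ref{cor:tft}.

(4) We can write $\iota^*c=c_X+D(\eta,0)$, where $c_X=(\omega,h_X)$ is a prequantization on $X$ and $\eta\in\mathrm F^2\Omega^3(X)$. Let $S_X$ be the action defined by $c_X$. Every monomial of $\ve(\eta)$ contains some $dx^i$, so $a^*\ve(\eta)=\langle\mu\wedge F_1\rangle$ for some $\mu\in\Omega^2(\Sigma,\varphi^*T^*M)$. By \eqref{eq:psi} and naturality,
\[
S(\iota\circ a,p)=S_X(a)+\int_\Sigma\langle(\iota^*p-\mu)\wedge F_1\rangle.
\]
As $\iota$ is an embedding on objects, we can choose $p$ with $\iota^*p=\mu$.

It remains to compute $S_X(a)$. Since $\ve(\omega)$ is a 2-form, $\omega_0=0$. So the component of $h_X$ on $M$ is a cocycle, and we let $\vartheta$ be its class. By \cite{KS15} and \cite[Thm.~1.1]{FRS13}, the symplectic form $\ve(\omega)$ has a $D$-primitive $\lambda$ with $\int_\Sigma a^*\lambda=S_{\mathrm{AKSZ}}(a)$. Every term of $\lambda$ has positive internal degree, so $\lambda$ pulls back to zero under $(\varphi,0,0)$. By Stokes' theorem, $\int_\Sigma\cs_a(\omega)=\int_\Sigma a^*\lambda$.
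\end{proof}

\subsection{Examples}

\begin{example}[Chern--Simons theory]\label{ex:CS}
Let $X$ be the nerve of a Lie group $G$, so that $g$ is an invariant metric on its Lie algebra. Here $\Conn_{|X|}(\Sigma)$ is the groupoid of principal $G$-bundles with connection. The form $\cw$ is local and gauge invariant, so it is the usual Chern--Weil form $\frac12g(F,F)$. Equation \eqref{eq:bordism} is then the defining property of the actions of Dijkgraaf and Witten, which are classified by the same torsor. For connected $\Sigma$, the set $[\Sigma,X^\delta]$ is $\Hom(\pi_1\Sigma,G)/G$.
\end{example}

\begin{example}[Manin triples in transitive Courant algebroids]
In \cite[\S6]{AKR26}, a Manin triple $(E,\mathfrak A,\mathfrak B)$ is integrated using groupoid morphisms $\Phi_A\colon A\to K$ and $\Phi_B\colon B\to K$ which factorize an integration $K$ of $E/\rho^*T^*M$. The target $X$ is the codiagonal $\Wbar$ of the double groupoid of squares which commute in $K$. Suitably transverse Manin triples give symplectically Morita equivalent targets. By Theorem~\ref{thm:main}, they have the same quantization condition and the same topological field theories.

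We can identify these theories. The map $X_1=B\times_MA\to K$, $(b,a)\mapsto\Phi_B(b)\Phi_A(a)$, is a surjective submersion by the factorization hypothesis. A triangle of edges in $X$ bounds a 2-simplex exactly when it commutes in $K$, and that 2-simplex is unique. So $X$ is a hypercover of the nerve of $K$. If $M$ is connected, then $K$ is transitive, hence Morita equivalent to an isotropy group $G$. By Example~\ref{ex:CS}, the global Courant sigma model is Chern--Simons theory for $G$.
\end{example}

\begin{example}[A target which is not transitive]
Let $k>0$ and $M=\R/k\Z$. Let $X$ be the product of $M$ with the double delooping of $\R/\Z$, so that $X_0=X_1=M$ and $X_2=M\times\R/\Z$. Let $\omega$ be the standard area form of $X_2$. It integrates the zero Courant algebroid over $M$, whose AKSZ action $\int B\wedge d\varphi$ makes sense for every real $k$.

A principal $X$-bundle is a map $\Sigma\to M$ together with an abelian gerbe. It admits a connection only if the map is locally constant, but it always carries fields. The realization of $X$ is $S^1\times K(\Z,3)$, and the period of $\omega$ on a generator of $H_4$ is $\pm k$. So the global theory exists exactly when $k$ is an integer. For connected $\Sigma$, its solutions up to gauge equivalence form the set $M\times H^2(\Sigma;\R/\Z)$.
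\end{example}

\end{document}
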